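\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\BH{{{\mathcal B}(\cH)}}
\def\Re{{\rm Re}\,}
\def\diag{{\rm diag}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\np{n_{+}}
\def\nn{n_{\ge}}

\begin{document}
\openup 1\jot

\title[Higher rank numerical ranges of arbitrary operators]
{Higher rank numerical ranges and low rank\\ perturbations of arbitrary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda_k(A)$ be the rank-$k$ numerical range of a bounded Hilbert space
operator $A$. For $0\le r<k$, let $\Gamma_{k,r}(A)$ be the intersection of the
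sets $\Lambda_{k-r}(A+F)$ over all $F$ of rank at most $r$. Li, Poon and Sze proved
that $\Lambda_k(A)\subseteq\Gamma_{k,r}(A)$, with equality for matrices and for
normal operators but not in general. In this paper both sets are determined exactly,
boundary points included, for every bounded operator. It follows that
$\Gamma_{k,r}(A)\subseteq\Lambda_{k-\lceil r/2\rceil}(A)$, and examples show that
this index is optimal for all $k$ and $r$. The equality
$\Gamma_{k,r}(A)=\Lambda_k(A)$ is extended to hyponormal operators. For an
arbitrary operator it can fail only at extreme points of $\Gamma_{k,r}(A)$, and on
a separable space these exceptional points form a set of length zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a complex Hilbert space and $\BH$ the algebra of bounded operators on
it. Throughout, $k$ and $r$ are integers with $0\le r<k\le\dim\cH$, subspaces are
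closed, and $A_M$ denotes the compression of $A\in\BH$ to a subspace $M$. The
{\it rank-$k$ numerical range} of $A$ is
$$\Lambda_k(A)=\{\lambda\in\IC: A_E=\lambda I \hbox{ for some $k$-dimensional
subspace } E\}.$$
Thus $\Lambda_1(A)$ is the numerical range $W(A)$. These sets were introduced by
Choi, Kribs and \.Zyczkowski \cite{CKZ} for use in quantum error correction. By the
criterion of Knill and Laflamme \cite{KL}, a subspace is a code for a channel with
error operators $T_1,\dots,T_m$ exactly when every $T_i^*T_j$ has a scalar
compression to it. The set $\Lambda_k(A)$ is convex \cite{W}, and Li and Sze
\cite{LS} described it completely when $A$ is a matrix.

Let $\cF_r$ be the set of operators of rank at most $r$, and put
$$\Gamma_{k,r}(A)=\bigcap\{\Lambda_{k-r}(A+F):F\in\cF_r\}.$$
Li, Poon and Sze \cite[Theorem 3.1]{LPS} proved that
\begin{equation}\label{old}
\Lambda_k(A)\subseteq\Gamma_{k,r}(A).
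\end{equation}
They showed that equality holds if $A$ is a matrix or a normal operator, and that
in those cases it is enough to let $F$ run over
$$\cS_0=\{2e^{i\xi}\|A\|P:\xi\in\IR,\ P\hbox{ is an orthogonal projection of rank }r\};$$
see \cite[Theorems 3.4 and 4.5]{LPS}. For a general operator they found the closure
and the relative interior of $\Lambda_k(A)$, showed that $\Gamma_{k,r}(A)$ lies in
this closure, and gave an example with $\Gamma_{2,1}(A)\ne\Lambda_2(A)$.
Descriptions of $\Lambda_k(A)$ by the spectral measure are due to
Mart\'{\i}nez-Avenda\~no \cite{MA} for self-adjoint operators and to Dey and
Mukherjee \cite{DM1} for normal operators. The dilation theorems of \cite{DM2} allow
non-normal operators but concern the closure of $\Lambda_k(A)$. Li and Poon
\cite{LP} extended (\ref{old}), in terms of compressions, to tuples of operators,
where equality already fails for three Hermitian matrices. We know of no earlier
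exact description of either side of (\ref{old}) for a general operator.

In this paper we give such a description. It uses two notions. Write
$B=H+iG$ with $H,G$ self-adjoint, and let $K=\ker H$. For self-adjoint $T$, let
$\np(T)$ and $\nn(T)$ be the ranks of its spectral projections for $(0,\infty)$
and $[0,\infty)$. The first notion is the index
$$\rho(B)=\np(H)+\nn(G_K)\in\{0,1,\dots,\infty\}.$$
For the second, call a unit vector $u\in K$ {\it critical} for $B$ if $Gu\perp K$.
To {\it deflate} $B$ is to compress it to $\{u,Gu\}^\perp$ for a critical vector
$u$. A {\it deflation of length $m$} is the result of $m$ such steps, each applied
to the operator produced by the previous one. We allow $m=0$, and we allow the
final space to be zero. Finally, let
$\cO(B)=\{e^{i\xi}B,\ e^{i\xi}B^*:\xi\in\IR\}$.

Our main result, Theorem \ref{main}, says that for every $A\in\BH$,
\begin{equation}\label{new}
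\lambda\notin\Gamma_{k,r}(A)\iff
\begin{array}{l}
\hbox{some $B\in\cO(A-\lambda I)$ has a deflation $B'$}\\
\hbox{of length $m<k-r$ with $m+\rho(B')<k$.}
\end{array}
\end{equation}
It also says that the perturbations in $\cS_0$ always suffice. The case $r=0$
describes $\Lambda_k(A)$ itself, and the only effect of $r$ is to limit the length
of the deflation. From (\ref{new}) we obtain a converse to (\ref{old}) which holds
for all operators:
\begin{equation}\label{sandwich}
\Lambda_k(A)\subseteq\Gamma_{k,r}(A)\subseteq\Lambda_{k-\lceil r/2\rceil}(A).
\end{equation}
For comparison, the method of choosing vectors one at a time, used in
\cite[Section 4]{LP} for infinite rank, gives the index $k-r+\lfloor r/3\rfloor$
on the right. The index in (\ref{sandwich}) is $k-r+\lfloor r/2\rfloor$, and it is
optimal for every $k$ and $r$.

Two of our tools have classical origins. Deflation is Witt's splitting of a
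hyperbolic plane, carried out for all members of the pencil $H+tG$ at once. It is
akin to the staircase reduction of matrix pencils \cite{VD}. The use of one-sided
limits in $t$ imitates the compactness of the space of orderings of $\IR(t)$; see
\cite{BCR}. The only result on $\Lambda_k$ that our proofs assume is (P2) below.

Section 2 decides which boundary points belong to $\Lambda_k(A)$. Section 3
contains the proofs of (\ref{new}) and (\ref{sandwich}), and the examples showing
optimality. In Section 4 we study the difference of the two sides of (\ref{old}).
We show that it is empty for hyponormal operators, that it always consists of
extreme points, and that it has length zero if $\cH$ is separable.

The following facts will be used. Here and below $E$ denotes a finite dimensional
subspace, and ``positive definite'' means that the quadratic form is positive at
every nonzero vector.

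\begin{itemize}
\item[P1.] For self-adjoint $T$, we have
$\nn(T)=\sup\{\dim E:T_E\ge0\}=\sup_E\nn(T_E)$. Hence $\nn(T)$ increases with $T$,
and $\nn(T_M)\le\nn(T)\le\nn(T_M)+{\rm codim}\,M$.
\item[P2.] (Li and Sze \cite[Theorem 3.1]{LS}) If $\dim\cH<\infty$, the largest
dimension of a subspace $E$ with $A_E=0$ is $\min_\xi\nn(\Re(e^{i\xi}A))$.
\item[P3.] If $H,G$ are Hermitian matrices, then $\nn(H+tG)$ is constant for small
$t>0$. Indeed, the rank is constant off a finite set of $t$, and the inertia is
constant on each interval of constant rank.
\item[P4.] (Finsler's lemma \cite{F}) Suppose $H\ge0$ has closed range and finite
dimensional kernel, and $G=G^*$ is positive definite on $\ker H$. Then $H+tG$ is
positive definite for small $t>0$. Indeed, there is $c>0$ such that the form at
$x_1+x_2\in(\ker H)^\perp\oplus\ker H$ is at least
$(c-t\|G\|)\|x_1\|^2-2t\|G\|\|x_1\|\|x_2\|+tc\|x_2\|^2$.
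\end{itemize}

\section{The boundary of $\Lambda_k(A)$}

For $B=H+iG$, property (P3) allows us to define
$$\nu(B)=\sup_E\ \lim_{t\downarrow0}\ \nn((H+tG)_E).$$
The order of the supremum and the limit matters. By (P1), applied to $E$ and
$E\cap M$,
\begin{equation}\label{mono}
\nu(B_M)\le\nu(B)\le\nu(B_M)+{\rm codim}\,M,
\qquad \nu(B-R)\le\nu(B)\ \hbox{ if } R\ge0.
\end{equation}
Let $\cH_+$ and $K_+$ be the spectral subspaces of $H$ and $G_K$ for $(0,\infty)$,
and let $K_0=\ker G_K$. The critical vectors are the unit vectors of $K_0$, and
$$N(B)=\cH_+\oplus K_+\oplus K_0$$
has dimension $\rho(B)$. On $N(B)^\perp$ the form of $H$ is nonpositive, and the
form of $G$ is negative at each nonzero vector where that of $H$ vanishes.

\begin{lemma}\label{index}
Let $B=H+iG\in\BH$.
\begin{itemize}
\item[\rm (a)] $\np(H)+\np(G_K)\le\nu(B)\le\rho(B)\le2\nu(B)$.
\item[\rm (b)] If $M$ has codimension at most $r$ and contains no critical vector
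of $B$, then $\rho(B)\le\nu(B_M)+r$. In particular, $\nu(B)=\rho(B)$ if $B$ has no
critical vector.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $E\subseteq N(B)$ and $E\cap K_0=\{0\}$. Then $H_E\ge0$, and $G$ is positive
definite on $\ker H_E=E\cap K$. So $\nu(B_E)=\dim E$ by (P4). Taking
$E\subseteq\cH_+\oplus K_+$ gives the first inequality in (a). Taking
$E\subseteq N(B)\cap M$ gives the inequality in (b).

Applying (P4) to $-B_E$ for each $E\subseteq N(B)^\perp$, we get
$\nu(B_{N(B)^\perp})=0$. Hence $\nu(B)\le\rho(B)$ by (\ref{mono}). Finally, the
form of $H+tG$ is nonnegative on $K_+\oplus K_0$ for $t>0$. So
$\nn(G_K)\le\nu(B)$, and adding $\np(H)\le\nu(B)$ gives $\rho(B)\le2\nu(B)$.
\end{proof}

\begin{lemma}\label{witt}
Let $B=H+iG$, and let $u$ be a unit vector with $Hu=0$ and $\la Gu,u\ra=0$. Let
$B'=H'+iG'$ be the compression of $B$ to $\{u,Gu\}^\perp$. Then
$$\nu(B)=1+\nu(B'),\qquad \nn(H+tG)=1+\nn(H'+tG')\ \hbox{ for real } t\ne0.$$
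\end{lemma}

\begin{proof}
Every finite dimensional subspace lies in one of the form
$E={\rm span}\{u,Gu\}\oplus E'$ with $E'\subseteq\{u,Gu\}^\perp$. So it suffices
to show that $\nn((H+tG)_E)=1+\nn((H+tG)_{E'})$ for such $E$ and $t\neq 0$. This is
clear if $Gu=0$. Otherwise, with respect to $\IC u\oplus\IC Gu\oplus E'$,
$$(H+tG)_E=\begin{bmatrix}0&t\|Gu\|&0\\ t\|Gu\|&*&*\\ 0&*&(H+tG)_{E'}\end{bmatrix}.$$
Using the first row and column to clear the starred entries, we see that this
matrix is congruent to $\diag(1,-1)\oplus(H+tG)_{E'}$.
\end{proof}

Consequently, for a deflation $B'$ of $B$ of length $m$,
\begin{equation}\label{defl}
\nu(B)=m+\nu(B')\le m+\rho(B'),
\end{equation}
with equality if $B'$ has no critical vector.

\begin{theorem}\label{boundary}
For $A\in\BH$ and $\lambda\in\IC$, the following are equivalent.
\begin{itemize}
\item[\rm (a)] $\lambda\notin\Lambda_k(A)$.
\item[\rm (b)] $\nu(B)<k$ for some $B\in\cO(A-\lambda I)$.
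\item[\rm (c)] Some $B\in\cO(A-\lambda I)$ has a deflation $B'$ of length $m$ with
$m+\rho(B')<k$.
\end{itemize}
\end{theorem}

\begin{proof}
We may take $\lambda=0$. The implication (c)$\Rightarrow$(b) follows from
(\ref{defl}). If (b) holds, deflate $B$ as long as there is a critical vector. By
(\ref{defl}) this stops after at most $\nu(B)$ steps, and then
$m+\rho(B')=\nu(B)<k$. If $A_E=0$, then $\nu(B)\ge\dim E$ for all $B\in\cO(A)$.
Hence (b)$\Rightarrow$(a).

Assume (a). For each finite dimensional $E$, let
$$U_E=\{\xi\in\IR/2\pi{\mathbb Z}:\nn(\Re(e^{i\xi}A_E))<k\}.$$
This set is open, and it is non-empty by (P2). By (P1),
$U_{E_1+E_2}\subseteq U_{E_1}\cap U_{E_2}$. By compactness, some $\xi_0$ lies in the
closure of every $U_E$. Put $B=e^{i\xi_0}A=H+iG$, so that for small $\delta$,
$$\Re(e^{i(\xi_0\mp\delta)}A)=\cos\delta\,(H\pm\tan\delta\ G).$$
By (P3), $U_E$ either contains or misses $(\xi_0-\varepsilon,\xi_0)$ for small
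$\varepsilon>0$, and the same holds for $(\xi_0,\xi_0+\varepsilon)$. It cannot miss
both, since it is open and has $\xi_0$ in its closure. If $U_{E_1}$ missed the left
side and $U_{E_2}$ the right side, then $U_{E_1+E_2}$ would miss both. So there is
one side on which every $U_E$ contains an interval ending at $\xi_0$. If it is the
left side then $\nu(B)<k$, and if it is the right side then $\nu(B^*)<k$.
\end{proof}

The proof shows that the critical vectors used to test (c) may be chosen
arbitrarily, provided one continues until none is left. An operator $B$ with
$\rho(B)\ge2k-1$ cannot satisfy (b), by Lemma \ref{index}(a). So the critical
vectors always come from finite dimensional spaces, and at most $k-1$ steps are
needed for each $B$.

\section{Low rank perturbations of arbitrary operators}

We now come to the main result.

\begin{theorem}\label{main}
Let $A\in\BH$, $\lambda\in\IC$ and $0\le r<k\le\dim\cH$. The following are
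equivalent.
\begin{itemize}
\item[\rm (a)] $\lambda\notin\Lambda_{k-r}(A+F)$ for some $F\in\cS_0$.
\item[\rm (b)] $\lambda\notin\Lambda_{k-r}(A+F)$ for some $F\in\cF_r$; that is,
$\lambda\notin\Gamma_{k,r}(A)$.
\item[\rm (c)] $\lambda\notin\Lambda_{k-r}(A_M)$ for some subspace $M$ of
codimension at most $r$.
\item[\rm (d)] Some $B\in\cO(A-\lambda I)$ has a deflation $B'$ of length $m<k-r$
with $m+\rho(B')<k$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a)$\Rightarrow$(b). For (b)$\Rightarrow$(c) take $M=\ker F$, so that $A_M$
is a compression of $A+F$.

\medskip
(c)$\Rightarrow$(d). By Theorem \ref{boundary} applied to $A_M$, there is
$B\in\cO(A-\lambda I)$ with $\nu(B_M)<k-r$. So it suffices to prove the following.

\smallskip\noindent
{\bf Claim.} {\it If $M$ has codimension at most $r$ and $\nu(B_M)=j<\infty$, then
$B$ has a deflation $B'$ of length $m\le j$ with $m+\rho(B')\le j+r$.}

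\smallskip
We use induction on $j$. If $M$ contains no critical vector of $B=H+iG$, then $m=0$
works by Lemma \ref{index}(b). Suppose that $u\in M$ is critical for $B$. Let $B_1$
be the compression of $B$ to $\{u,Gu\}^\perp$, and put $M_1=M\cap\{u,Gu\}^\perp$.
We have $H_Mu=0$ and $\la G_Mu,u\ra=0$, and $M_1$ is the orthogonal complement of
$\{u,G_Mu\}$ in $M$. Lemma \ref{witt}, applied to $B_M$, shows that $j\ge1$ and
$\nu((B_1)_{M_1})=j-1$. Also $M_1$ has codimension at most $r$ in $\{u,Gu\}^\perp$.
By induction, $B_1$ has a deflation $B'$ of length $m-1\le j-1$ with
$m-1+\rho(B')\le j-1+r$. As $B'$ is a deflation of $B$ of length $m$, the claim
follows.

\medskip
(d)$\Rightarrow$(a). By Theorem \ref{boundary}, $\lambda\notin\Lambda_k(A)$. If
$A=0$, then $\lambda\ne0$ and (a) is clear. So let $c=2\|A\|>0$.

We first arrange that the operator $B=H+iG$ in (d) satisfies $\max\sigma(H)<c$.
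This is automatic if $|\lambda|<\|A\|$. If $|\lambda|\ge\|A\|$, replace $B$ by
$e^{i\xi}(A-\lambda I)$, where $e^{i\xi}\lambda=|\lambda|$. Then $H\le0$. A unit
vector $x\in\ker H$ satisfies $\Re\la e^{i\xi}Ax,x\ra=|\lambda|\ge\|A\|$, which
forces $Ax=\lambda x$. Since $\lambda\notin\Lambda_k(A)$, we get
$\rho(B)\le\dim\ker H<k$. So (d) holds for the new $B$ with $m=0$.

Write $B'=H'+iG'$ and $K'=\ker H'$. The finite dimensional space $N(B')$ has an
orthonormal basis consisting of eigenvectors of $H'$ with positive eigenvalues and
eigenvectors of $G'_{K'}$ with nonnegative eigenvalues. Let $Q$ be the orthogonal
projection onto the span of $\ell=\min\{r,\rho(B')\}$ of these vectors. Then $Q$
commutes with $H'$, and $H'-cQ$ is negative definite on the range of $Q$. Passing
from $B'$ to $B'-cQ$ therefore removes exactly the chosen vectors from the count
defining $\rho$, that is,
$$\rho(B'-cQ)=\rho(B')-\ell.$$
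Regard $Q$ as an operator on $\cH$. It annihilates the $m$ vectors used to pass
from $B$ to $B'$, and subtracting $cQ$ does not change the imaginary part. So these
vectors satisfy the hypothesis of Lemma \ref{witt} for $B-cQ$ and its successive
compressions, and they lead to the same subspaces as before. Hence
$$\nu(B-cQ)=m+\nu(B'-cQ)\le m+\rho(B')-\ell=\max\{m,\ m+\rho(B')-r\}<k-r.$$
Choose an orthogonal projection $P\ge Q$ of rank $r$. Then $\nu(B-cP)<k-r$ by
(\ref{mono}). Now $B$ is $e^{i\xi}(A-\lambda I)$ or its adjoint for some $\xi$. In
either case $B-cP\in\cO(A+F-\lambda I)$ with $F=-ce^{-i\xi}P\in\cS_0$. By Theorem
\ref{boundary}, $\lambda\notin\Lambda_{k-r}(A+F)$.
\end{proof}

For $r=k-1$ no deflation is allowed, and the theorem reads
\begin{equation}\label{top}
\Gamma_{k,k-1}(A)=\bigcap_{F\in\cF_{k-1}}W(A+F)
=\{\lambda:\rho(B)\ge k\hbox{ for all }B\in\cO(A-\lambda I)\}.
\end{equation}

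\begin{theorem}\label{half}
For every $A\in\BH$,
$$\Lambda_k(A)=\Gamma_{k,0}(A)\subseteq\Gamma_{k,1}(A)\subseteq\cdots
\subseteq\Gamma_{k,k-1}(A)
\quad\hbox{and}\quad
\Gamma_{k,r}(A)\subseteq\Lambda_{k-\lceil r/2\rceil}(A).$$
\end{theorem}

\begin{proof}
The chain of inclusions holds because condition (d) of Theorem \ref{main} becomes
more restrictive as $r$ grows. Now suppose
$\lambda\notin\Lambda_{k-\lceil r/2\rceil}(A)$. By Theorem \ref{boundary}, some
$B\in\cO(A-\lambda I)$ has $\nu(B)\le k-\lceil r/2\rceil-1$. Deflate $B$ until either
no critical vector is left or the length $m$ reaches $k-r-1$, and call the result
$B'$. In the first case $m+\rho(B')=\nu(B)<k$. In the second case
$\nu(B')=\nu(B)-m\le\lfloor r/2\rfloor$. Then $\rho(B')\le r$ by Lemma
\ref{index}(a), and again $m+\rho(B')<k$. Thus $\lambda\notin\Gamma_{k,r}(A)$.
\end{proof}

Applying this to $\Gamma_{2k-1,2k-2}(A)$ gives the following.

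\begin{corollary}\label{twok}
If $\dim\cH\ge2k-1$ and $\lambda\in W(A+F)$ for every $F$ of rank at most $2k-2$,
then $\lambda\in\Lambda_k(A)$.
\end{corollary}

The next example shows that Theorem \ref{half} is optimal, even for compact
operators. It develops \cite[Example 3.5]{LPS}, where the block $J_1$ appears.

\begin{example}\label{sharp}
For $b\ge1$, define $J_b=H+iG$ on an orthonormal basis
$u_1,\dots,u_b,w_1,\dots,w_b$ by $Gu_j=w_j$, $Gw_j=u_j$ and
$$Hu_1=0,\qquad Hu_{j+1}=w_j,\ \ Hw_j=u_{j+1}\ \ (1\le j<b),\qquad Hw_b=2w_b.$$
Let $D=\bigoplus_{n\ge1}\diag(-n^{-2}+i/n,\ -n^{-2}-i/n)$, and let $1\le r<k$.
\begin{itemize}
\item[(a)] If $q=k-\lceil r/2\rceil$ and $A=(J_1\otimes I_q)\oplus D$, then
$0\in\Gamma_{k,r}(A)\setminus\Lambda_{q+1}(A)$. So the index
$k-\lceil r/2\rceil$ cannot be increased. In particular, for $k\ge 2$ the rank
$2k-2$ in Corollary \ref{twok} cannot be lowered.
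\item[(b)] If $A=J_{k-r}\oplus I_{r-1}\oplus D$, then
$0\in\Gamma_{k,r}(A)\setminus\Gamma_{k,r-1}(A)$. So each inclusion in the chain of
Theorem \ref{half} can be strict, and deflations of every length are needed in
Theorem \ref{main}.
\end{itemize}

\noindent{\it Verification.}
If $e^{i\xi}\ne1$, then $\Re(e^{i\xi}D)$ and $\Re(e^{i\xi}D^*)$ have infinitely many
positive eigenvalues. So $\nu(B)=\infty$ for every $B\in\cO(A)$ other than $A$ and
$A^*$, and by (\ref{defl}) only these two need to be tested. As $\Re D$ is negative
definite, $D$ contributes neither to their critical vectors nor to $\rho$. In all
the deflations below the imaginary part compresses to zero on the kernel of the
real part, so $A$ and $A^*$ give the same numbers.

For $J_b$ we have $\np(H)=b$ and $\ker H=\IC u_1$. Thus $\rho(J_b)=b+1$, and the
only deflation of length one is a copy of $J_{b-1}$. Here $J_0$ acts on the zero
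space.

In (a), the critical vectors are $u_1\otimes x$ with $x\in\IC^q$ a unit vector, and
one step replaces $q$ by $q-1$. So the deflations have lengths $0\le m\le q$ and
satisfy $m+\rho(B')=2q-m$. If $m\le k-r-1$, this number is at least
$k+r+1-2\lceil r/2\rceil\ge k$, and hence $0\in\Gamma_{k,r}(A)$. If $m=q$ it equals
$q$, and hence $0\notin\Lambda_{q+1}(A)$.

In (b), we have $m+\rho(B')=k$ for $m<k-r$, and $m+\rho(B')=k-1$ for $m=k-r$. The
assertion follows from Theorem \ref{main}. \qed
\end{example}

\section{Results on $\Gamma_{k,r}(A)\setminus\Lambda_k(A)$}

By Theorem \ref{half}, each of these differences is contained in
$$X_k(A)=\Gamma_{k,k-1}(A)\setminus\Lambda_k(A).$$
The set $\Gamma_{k,k-1}(A)$ is bounded and convex, being an intersection of
numerical ranges. We write $\sigma_e$ for the essential spectrum.

\begin{theorem}\label{exc}
Let $\lambda\in X_k(A)$. There is $\xi\in\IR$ such that
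$e^{i\xi}(A-\lambda I)=H+iG$ has the following properties.
\begin{itemize}
\item[\rm (a)] $\Re(e^{i\xi}(\mu-\lambda))\le0$ for all $\mu\in\Gamma_{k,k-1}(A)$,
and $\lambda$ is an extreme point of $\Gamma_{k,k-1}(A)$.
\item[\rm (b)] $\dim\cH=\infty$ and $\max\sigma_e(H)=0$.
\item[\rm (c)] $1\le\np(H)<k$. If $\gamma$ is the least positive eigenvalue of $H$,
then there is a critical vector $u$ with $Gu\ne0$ and
$$\la(H-\varepsilon I)^{-1}Gu,Gu\ra\ge0\qquad\hbox{for }0<\varepsilon<\gamma.$$
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{boundary}, some $B\in\cO(A-\lambda I)$ has $\nu(B)<k$. The
assertions are unaffected when $(A,\lambda)$ is replaced by $(A^*,\bar\lambda)$, so
we may assume that $B=e^{i\xi}(A-\lambda I)=H+iG$. By (\ref{top}) and Lemma
\ref{index}(a),
\begin{equation}\label{gap}
p:=\np(H)\le\nu(B)<k\le\rho(B)<\infty.
\end{equation}

(a) Let $z=e^{i\xi}(\mu-\lambda)$, so that $B-zI\in\cO(A-\mu I)$. If $\Re z>0$, then
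$\rho(B-zI)\le\np(H)$. If $z=is$ with $s>0$, then $\rho(B-zI)\le\np(H)+\np(G_K)$. In
both cases $\rho(B-zI)\le\nu(B)<k$, so $\mu\notin\Gamma_{k,k-1}(A)$. Hence
$e^{i\xi}(\Gamma_{k,k-1}(A)-\lambda)$ lies in
$\{z:\Re z<0\}\cup\{is:s\le0\}$, and $0$ is an extreme point of the latter set.

(b) Since $p<\infty$, it suffices to show that $H$ is not Fredholm. Suppose it is.
Let $B'=H'+iG'$ be a deflation of $B$, of length $m$, which has no critical vector.
Then $H'$ is Fredholm too, so (P4) applies to the compression of $-B'$ to
$N(B')^\perp$. This gives $\nn(H'+tG')\le\rho(B')$ for small $t>0$. By Lemma
\ref{witt},
$$\nn(H+tG)\le m+\rho(B')=\nu(B)<k.$$
But $H+tG$ is a positive multiple of $\Re C$ for some $C\in\cO(A-\lambda I)$. So
$\rho(C)\le\nn(\Re C)<k$, contrary to (\ref{top}).

(c) Let $Y=GK_0$. This space is finite dimensional and orthogonal to $K$. We claim
that $Y^\perp$ contains no $p$-dimensional subspace $L$ on which $H$ is positive
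definite. Suppose it does. Then $E=L+K_++K_0$ has dimension $\rho(B)$. By (P4), the
form of $H+tG$ is positive definite on $L+K_+$ for small $t>0$. Also
$(H+tG)K_0\subseteq Y\perp E$. So $(H+tG)_E\ge0$ for small $t>0$, which gives
$\nu(B)\ge\rho(B)$ and contradicts (\ref{gap}). This proves the claim, and in
particular $p\ge1$.

For $0<\varepsilon<\gamma$, the operator $T=H-\varepsilon I$ is invertible. Put
$$S_\varepsilon=\{y\in Y:\|y\|=1,\ \la T^{-1}y,y\ra\ge0\}.$$
Suppose $S_\varepsilon$ is empty. Then the form of $T$ is negative definite on
$T^{-1}Y$, whose orthogonal complement with respect to this form is $Y^\perp$. So
$\cH$ is the direct sum of $T^{-1}Y$ and $Y^\perp$, and the projection onto
$Y^\perp$ along $T^{-1}Y$ does not decrease the form of $T$. It therefore maps
$\cH_+$ onto a $p$-dimensional subspace of $Y^\perp$ on which $T$, and hence $H$, is
positive definite. This contradicts the claim.

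Thus the sets $S_\varepsilon$ are non-empty and compact. They shrink as
$\varepsilon\downarrow0$, because $(H-\varepsilon I)^{-1}$ increases with
$\varepsilon$ on $(0,\gamma)$. A common point of these sets is a multiple of $Gu$
for some critical vector $u$.
\end{proof}

\begin{corollary}\label{hypo}
In each of the following cases $\Gamma_{k,r}(A)=\Lambda_k(A)$ for all $k$ and $r$.
\begin{itemize}
\item[\rm (a)] $A$ or $A^*$ is hyponormal.
\item[\rm (b)] $\dim\cH=\infty$, and there is no $\xi$ for which
$\max\sigma_e(\Re(e^{i\xi}A))$ is an eigenvalue of $\Re(e^{i\xi}A)$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose $\lambda\in X_k(A)$, and take $H,G,u$ from Theorem \ref{exc}. In case (b),
the relations $Hu=0$ and $\max\sigma_e(H)=0$ give a contradiction. In case (a), the
operator $C=2i(HG-GH)=A^*A-AA^*$ is semidefinite. As $Hu=0$, we have
$\la Cu,u\ra=0$, and so $0=Cu=2iHGu$. Then $Gu$ lies in $K$ and is orthogonal to
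$K$, which contradicts $Gu\ne0$.
\end{proof}

Theorem \ref{exc}(b) and Corollary \ref{hypo}(a) contain the equalities of
\cite{LPS} for matrices and normal operators. Corollary \ref{hypo}(a) also covers
all subnormal operators and their adjoints. For such operators, (\ref{top})
describes $\Lambda_k(A)$ with no deflation at all.

A convex set may have every boundary point as an extreme point, so Theorem
\ref{exc}(a) alone does not make $X_k(A)$ small. Our last result does. Its proof
compares the eigenvectors at nearby boundary points with the curvature of the
boundary, in the spirit of H\"ubner's work \cite{Hu} on $W(A)$.

\begin{theorem}\label{null}
If $\cH$ is separable and $A\in\BH$, then $X_k(A)$ has one-dimensional Hausdorff
measure zero.
\end{theorem}

\begin{proof}
By scaling, assume $\|A\|\le1$. If $\Gamma=\Gamma_{k,k-1}(A)$ has no interior, it
has at most two extreme points and we are done. So assume that $\partial\Gamma$ is
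a closed convex curve. For each $\lambda\in X_k(A)$, fix $\xi,H,G,\gamma,u$ as in
Theorem \ref{exc}. Note that $\|G\|\le2$ and $\la Au,u\ra=\lambda$.

Let $x\in\cH$, $t\in\IR$ and $T=H-\varepsilon I$ with $0<\varepsilon<\gamma$.
By Theorem \ref{exc}(c) and the bound $T^{-1}\le(\gamma-\varepsilon)^{-1}I$,
$$\la Tx,x\ra+2t\,\Re\la x,Gu\ra\le\la T^{-1}(Tx+tGu),Tx+tGu\ra
\le\frac{\|Tx+tGu\|^2}{\gamma-\varepsilon}.$$
Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{quad}
\la Hx,x\ra+2t\,\Re\la x,Gu\ra\le\gamma^{-1}\|Hx+tGu\|^2.
\end{equation}

Let $\lambda'$ be another point of $X_k(A)$, with data $\xi',\gamma',u'$. Put
$\delta=\xi'-\xi$, taken in $(-\pi,\pi]$, and $\eta=\|u'-u\|$. Suppose that for some
positive integer $n$,
$$\gamma,\gamma'\ge\frac1n,\qquad|\lambda'-\lambda|\le\frac1{16n},\qquad
0<|\delta|\le\frac\pi4,\qquad\eta\le\frac12.$$
We claim that
\begin{equation}\label{curv}
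|\lambda'-\lambda|\le64\,n\,\eta^2|\delta|.
\end{equation}
The numbers $a=\Re(e^{i\xi}(\lambda-\lambda'))$ and
$b=\Re(e^{i\xi'}(\lambda'-\lambda))$ are nonnegative by Theorem \ref{exc}(a), and
$\la Hu',u'\ra=-a$. The vector $u'$ lies in the kernel of
$\Re(e^{i\xi'}(A-\lambda'I))=\cos\delta\,H-\sin\delta\,G-bI$, so
$$Hu'=\tan\delta\ Gu'+b\sec\delta\ u'.$$
Put $t=-\tan\delta$. Since $\la Hu',u\ra=0$, it follows that
$$t\la u',Gu\ra=b\sec\delta\,\la u',u\ra,\qquad
Hu'+tGu=\tan\delta\ G(u'-u)+b\sec\delta\ u'.$$
We have $\Re\la u',u\ra=1-\eta^2/2\ge7/8$, $1\le\sec^2\delta\le2$ and
$b\le1/(16n)$. So (\ref{quad}) with $x=u'$ gives
$$-a+\tfrac74b\le n(16\eta^2\sin^2\delta+4b^2)\le16n\eta^2\sin^2\delta+\tfrac14b.$$
Interchanging $\lambda$ and $\lambda'$ gives the same inequality with $a$ and $b$
interchanged. Adding the two, we get $a+b\le64n\eta^2\sin^2\delta$. For
$w=e^{i\xi}(\lambda'-\lambda)$, the identity
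$$i\bar w\sin\delta=e^{i\delta}\Re w-\Re(e^{i\delta}w)=-e^{i\delta}a-b$$
shows that $|\lambda'-\lambda|\,|\sin\delta|\le a+b$. This proves (\ref{curv}).

Along $\partial\Gamma$, the angle of the outer normal is a monotone function of arc
length, with jumps at the corners. By Lebesgue's theorem it is differentiable almost
everywhere. It therefore suffices to show that the set $X'$ of points of $X_k(A)$ at
which it is differentiable is countable. Note that if $\lambda\in X'$, then
$|\delta|=O(|\lambda'-\lambda|)$ as $\lambda'\to\lambda$ in $X_k(A)$.

Suppose $X'$ is uncountable. Then for some $n$, uncountably many of its points have
$\gamma\ge1/n$. Their triples $(\lambda,e^{i\xi},u)$ lie in a separable metric
space, so one of them is the limit of a sequence of other, distinct triples
$(\lambda_j,e^{i\xi_j},u_j)$. A line contains at most two extreme points of
$\Gamma$, so $e^{i\xi_j}\ne e^{i\xi}$ for large $j$. Now (\ref{curv}) gives
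$$0<|\lambda_j-\lambda|\le64n\|u_j-u\|^2\cdot O(|\lambda_j-\lambda|),$$
which is impossible because $u_j\to u$.
\end{proof}

Example \ref{sharp} shows that $X_k(A)$ can be non-empty for every $k\ge2$. We have
not determined whether it can be uncountable.

\end{document}
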